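# A short proof of Deligne's conjecture on 1-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Barbieri-Viale, Rosenschon and Saito realizes the 1-motivic part of cohomology, in integral weight at most two, by an algebraically defined 1-motive. We prove it by choosing a finite set and a divisor on each term of a resolution. This reduces the Hodge, $l$-adic and de Rham assertions at once to the first cohomology of a smooth variety. An example shows that, for the integral statement, the discrete part of the original 1-motive has to be modified by finite groups.

---

Consider a complex algebraic variety $X$ with a closed subvariety $Y$, and put $H=H^j(X,Y;\mathbb Z)$. Write $H_{(1)}$ for the inverse image in $H$ of the largest mixed Hodge substructure of $H_{\mathbb Q}$ with types in $\{0,1\}^2$. Deligne [6, 10.4.1] asked for an algebraic construction of the 1-motive attached to $H_{(1)}$ modulo torsion.

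He treated curves, Carlson [5] treated $H^2$ of projective surfaces, and Barbieri-Viale and Srinivas [4] treated $H^1$. The general case is due to Barbieri-Viale, Rosenschon and Saito [3], who use an integral weight filtration in the spirit of [7], and to Ramachandran [11]. Both papers use Picard schemes of truncated resolutions and compute the three realizations separately. Later proofs [2], [12], [13] go through Voevodsky's motives.

A resolution $X_\bullet$ of $(X,Y)$ defines an integral weight filtration $W$ on $H$; see (2.2). We work with an arbitrary resolution. This covers the canonical filtration of [3], which is that of a sufficiently fine one. The main theorem of [3] takes the following form.

**0.1. Theorem.** *There are an algebraically defined effective 1-motive $M_j=[\Gamma\to G]$ and a canonical isomorphism of mixed Hodge structures*
$$\phi: r_{\mathcal H}(M_j)(-1)\xrightarrow{\ \sim\ } W_2H_{(1)}/(W_1H)_{\rm tor}.$$
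*In particular $r_{\mathcal H}(M_j)_{\rm fr}(-1)=(W_2H_{(1)})_{\rm fr}$. Under $\phi$, the semiabelian part corresponds to $(W_1H)_{\rm fr}$, the torus part to the saturation of $(W_0H)_{\rm fr}$ in it, and $\Gamma$ to $\mathrm{Gr}^W_2H_{(1)}$. The same holds for the $l$-adic and de Rham realizations over any algebraically closed field of characteristic zero, compatibly with the comparison isomorphisms.*

The word "saturation" is absent from [3], but it is forced; see the remark after (4.6).

We obtain $M_j$ from a 1-motive $N_j$, which is the one constructed in [3]. Let $H_{\rm alg}\subset W_2H$ be the subgroup defined by divisor classes in (2.2). In the $l$-adic and de Rham theories, $H_{(1)}$ means the saturation of $H_{\rm alg}$.

**0.2. Theorem.** *In each of the three theories there is a canonical surjection with finite kernel*
$$\psi: r(N_j)(-1)\to H_{\rm alg}/(W_1H)_{\rm tor},$$
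*which identifies the semiabelian part with $(W_1H)_{\rm fr}$. The index of $H_{\rm alg}$ in $H_{(1)}$ is finite. We have $H_{\rm alg}=H_{(1)}$ and $N_j=M_j$ if $j\le2$, or if $j=3$, $H^2(X_0)$ is of type $(1,1)$ and $H^3(X_0,\mathbb Z)$ is torsion-free.*

This recovers [3, 0.2, 3.4 and 3.5]. In [3, 0.1] the integral statement is asserted for $N_j$ itself. It rests on the surjectivity of [3, (5.4.4)], which can fail because integral Hodge classes of a quotient need not lift to Hodge classes. So the passage to $M_j$ is necessary.

**0.3. Proposition.** *There is a smooth projective pair $(X,Y)$ for which the image of $r_{\mathcal H}(N_3)(-1)$ in $(W_2H_{(1)})_{\rm fr}$ has index $2$, and no quotient of the discrete part of $N_3$ is isomorphic to $\mathrm{Gr}_2^WH_{(1)}$.*

The idea of the proof is to filter each term $U$ of the resolution by $S\subset V\subset U$, where $S$ is finite and $V$ is the complement of a divisor. The resulting spectral sequence has a complex of Deligne 1-motives as its bottom row, and the comparison map is its edge map. This map is induced by morphisms of complexes of varieties, so it automatically respects every structure on cohomology. We therefore need no simplicial Picard scheme, Deligne cohomology, normal functions or triangulated motives.

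Several ingredients are borrowed. The filtration is a truncated analogue of Nori's cellular filtrations (see [9], and [1] for 1-motives). Divisors in general position already appear in [5]. The degree one comparison (3.2) goes back to [6, 10.3] and [4, §2]; we include a proof. The truncations in (2.2) come from [3], the dévissage in (4.1)(a) from [2], and the use of étale cohomology to fix the lattice from [11].

Sections 1 and 2 contain preliminaries on 1-motives and resolutions. Section 3 constructs $N_j$ and the edge map, and Section 4 proves the three statements.

*Notation.* The field $k$ is algebraically closed of characteristic zero. The subscripts tor and fr denote the torsion subgroup and the quotient by it. The *saturation* of a subgroup is the set of elements having a nonzero multiple in it. From now on Tate twists are omitted: realizations are compared with cohomology twisted by $(1)$, but weights and types keep their untwisted numbering.

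Our data descend to a countable algebraically closed field, which embeds in $\mathbb C$, and our constructions commute with extensions of algebraically closed fields. So once an $l$-adic or de Rham map is defined algebraically, we may check its properties over $\mathbb C$.

## 1. 1-Motives

We recall the realizations from [6, 10.1], allowing torsion, and explain how to modify the discrete part.

**1.1.** An *effective 1-motive* $M=[\Gamma\xrightarrow{u}G]$ is a homomorphism from a finitely generated abelian group to a semiabelian variety. Morphisms are commutative squares.

For $k=\mathbb C$, put
$$r_{\mathcal H}(M)=\{(v,\gamma)\in\operatorname{Lie}G\times\Gamma:\ \exp v=u(\gamma)\}.$$
The weight filtration comes from $G$ and its maximal torus. The nontrivial step of the Hodge filtration is the kernel of $r_{\mathcal H}(M)\otimes\mathbb C\to\operatorname{Lie}G$.

For any $k$, let $\widetilde G$ be the group of sequences $(g_n)_{n\ge1}$ in $G(k)$ with $mg_{mn}=g_n$. It is a $\mathbb Q$-vector space, and $(g_n)\mapsto g_1$ maps it onto $G(k)$ with kernel the Tate module $\widehat TG$. Put $\tilde r(M)=\widetilde G\times_{G(k)}\Gamma$. Taking the $n$-th component gives
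$$\tilde r(M)/n=\{(g,\gamma): ng=u(\gamma)\}/\{(u(\gamma),n\gamma)\},$$
and $\varprojlim\tilde r(M)/n=\prod_l r_l(M)$. Over $\mathbb C$, the map $v\mapsto(\exp(v/n))_n$ embeds $r_{\mathcal H}(M)$ in $\tilde r(M)$ and induces $r_{\mathcal H}(M)\otimes\mathbb Z_l=r_l(M)$.

Finally, $r_{\rm DR}(M)$ is the Lie algebra of the universal vector extension of $[\Gamma_{\rm fr}\to G/u(\Gamma_{\rm tor})]$. If $k=\mathbb C$ and $\Gamma$ is free, then any vector extension $[u':\Gamma\to G']$ of $M$ satisfies
$$r_{\mathcal H}(M)=\{(v,\gamma)\in\operatorname{Lie}G'\times\Gamma:\ \exp v=u'(\gamma)\},\tag{1.1.1}$$
because $\exp$ is bijective on a vector group. For the universal extension this gives $r_{\mathcal H}(M)\otimes\mathbb C=r_{\rm DR}(M)$ [6, 10.1.8].

In each theory $r(M)$ is an extension of $r([\Gamma\to0])$ by $r(G)$. Hence $r$ preserves termwise short exact sequences.

**1.2. Lemma.** *Let $N=[\Gamma'\to G]$, and let $\psi:\tilde r(N)\to Q$ be a homomorphism of abelian groups with finite kernel and cokernel. Put $\Gamma=Q/\psi(\widehat TG)$. There is a canonical 1-motive $M=[\Gamma\to G]$ with $\tilde r(M)=Q$, and $\psi$ comes from a morphism $N\to M$ which is the identity on $G$.*

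*Proof.* Since $\widetilde G$ is a $\mathbb Q$-vector space, the projection $\tilde r(N)\to\widetilde G$ factors uniquely through $\psi$. The resulting map $Q\to\widetilde G$ sends $\psi(\widehat TG)$ isomorphically onto $\widehat TG$. It therefore induces a map $\Gamma\to G(k)$, and $Q=\widetilde G\times_{G(k)}\Gamma$. ∎

## 2. Geometric resolution

We describe the first three steps of the weight filtration and choose the auxiliary points and divisors.

**2.1.** Complexes of varieties are bounded, with differentials $d:X_p\to X_{p-1}$. On each connected component, $d$ is a formal $\mathbb Z$-linear combination of morphisms.

A complex of smooth varieties has Betti, $l$-adic and de Rham cohomology, obtained by totalizing functorial flasque resolutions. These are related by the usual comparison isomorphisms. The Betti cohomology carries a functorial graded-polarizable mixed Hodge structure, with types $(a,b)$ satisfying $a,b\ge0$. To obtain it, compactify the $X_p$ by increasing induction so that all the maps extend, and apply [6, 8.1.15].

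**2.2.** A *resolution* of $(X,Y)$ consists of:

- a complex $\overline X_\bullet$ of smooth projective varieties in degrees $\ge0$;
- complements $\iota_p:X_p\hookrightarrow\overline X_p$ of simple normal crossing divisors $D_p$, preserved by the morphisms occurring in $d$;
- a morphism $X_\bullet\to[Y\to X]$ inducing an isomorphism on $H^j$.

The cone of a morphism of smooth proper hypercoverings [6, 6.2.8], truncated in a large degree, is an example.

Let $W^m$ be the total complex of the $R\Gamma(\overline X_p,\tau_{\le p-m}R\iota_{p*}\mathbb Z)$. By definition, $W_iH$ is the image of $H^j(W^{j-i})$ in $H$. Put
$$X^{[m]}=[\cdots\to X_{m+2}\to X_{m+1}\to\overline X_m],$$
with $\overline X_m$ in degree $m$. There is an evident morphism $X_\bullet\to X^{[m]}$, and
$$W_iH=\operatorname{Im}\bigl(H^j(X^{[j-i]})\to H\bigr)\qquad(i\le2).\tag{2.2.1}$$
Indeed, $X_\bullet$ and $X^{[m]}$ have the same $W^m$. The cone of $W^m\to R\Gamma(X^{[m]})$ is built from the complexes $R\Gamma(\tau_{>p-m}R\iota_{p*}\mathbb Z)[-p]$ with $p>m$. These have no cohomology in degrees below $2p-m+1\ge m+3$. By comparison, (2.2.1) holds in all three theories.

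Consider the classes in $H^j(X^{[j-2]})$ whose restriction to $H^2(\overline X_{j-2})$ is a linear combination of divisor classes. We define $H_{\rm alg}$ to be their image in $H$. Thus $W_1H\subset H_{\rm alg}\subset W_2H$.

**2.3.** A *frame* is a chain $S\subset V\subset U\subset\overline U$ such that:

- $\overline U$ is smooth and projective;
- $U$ and $V$ are the complements of divisors $D\subset\Theta$;
- $S$ is a finite set meeting every component of $\overline U$;
- the irreducible components of $\Theta$ generate $\mathrm{NS}(\overline U)$.

Morphisms of frames are morphisms preserving the chains.

**2.4. Lemma.** *Every resolution underlies a complex of frames $K_p=(S_p\subset V_p\subset X_p\subset\overline X_p)$, in which $S_p$ contains any prescribed finite subset of $X_p$.*

*Proof.* Only finitely many morphisms $f$ occur in $d$. Choose the $S_p$ by decreasing induction so that $f(S_{p+1})\subset S_p$ for all of them. Then choose $\Theta_p$, disjoint from $S_p$, by increasing induction. Each $f^{-1}(\Theta_{p-1})$ misses $S_p$, so it contains no component of $\overline X_p$ and is a divisor. Let $\Theta_p$ be the union of these divisors, of $D_p$, and of finitely many very ample divisors which miss $S_p$ and generate $\mathrm{NS}(\overline X_p)$. ∎

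## 3. Construction

We attach a complex of 1-motives to a complex of frames and map its cohomology to $H$.

**3.1.** For a frame, let $\mathrm{Pic}^0(\overline U,S)$ be the group of pairs $(L,\sigma)$, where $L\in\mathrm{Pic}^0(\overline U)$ and $\sigma$ is a trivialization of $L|_S$. It is a semiabelian variety. Indeed, suppose $\overline U$ is connected, and normalize the Poincaré bundle at one point of $S$. Then our group is the fibre product over $\mathrm{Pic}^0(\overline U)$ of the $\mathbb G_m$-torsors defined by the other points.

Let $\mathrm{Div}_\Theta$ denote divisors supported on $\Theta$, and $\mathrm{Div}^0_\Theta$ those algebraically equivalent to zero. Put
$$P=[\mathrm{Div}^0_\Theta(\overline U)\xrightarrow{u}\mathrm{Pic}^0(\overline U,S)],\qquad u(\Delta)=(\mathcal O(\Delta),1).$$
The maps $t\mapsto(\mathcal O,t)$ and $\Delta\mapsto\Delta|_U$ define a complex of 1-motives in degrees $0,1,2$:
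$$A:\quad[0\to\mathbb G_m^S]\longrightarrow P\longrightarrow[\mathrm{Div}_\Theta(U)\to0].$$
It is contravariant in the frame. A complex of frames $K$ therefore gives a total complex $A(K)$.

**3.2. Proposition.** *For a frame, $rA$ is functorially isomorphic to the complex of boundary maps*
$$H^0(S)\to H^1(V,S)\to H^2(U,V).$$
*The isomorphism is algebraic in the $l$-adic and de Rham theories, and it respects mixed Hodge structures and comparison isomorphisms.*

*Proof.* The first term is clear, and the third is given by cycle classes with supports. A blow-up with smooth centre in $\Theta$ does not change $P$, since it preserves $\mathrm{Pic}^0$ and adds the same summand to $\mathrm{Div}_\Theta$ and to $\mathrm{NS}$. Morphisms lift to suitable iterated blow-ups. So we may assume that $\Theta$ has simple normal crossings.

Let $G^\natural$ be the group of triples $(L,\sigma,\nabla)$, where $(L,\sigma)\in\mathrm{Pic}^0(\overline U,S)$ and $\nabla$ is an integrable connection with logarithmic poles along $\Theta$. Bundles in $\mathrm{Pic}^0$ admit integrable connections, also locally in families ([10, Ch. I], applied to the Albanese variety). Global logarithmic forms are closed [6, 3.2.14]. Hence $G^\natural$ is an algebraic group, an extension of $\mathrm{Pic}^0(\overline U,S)$ by $H^0(\Omega^1(\log\Theta))$. Lift $u$ by $u^\natural(\Delta)=(\mathcal O(\Delta),1,d)$. This connection has residue $-\Delta$, so $u^\natural$ is injective.

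A deformation of the trivial triple over $k[\varepsilon]$ has local bases $s_a$, equal to $\sigma$ on $S$, with $s_b=(1+\varepsilon f_{ab})s_a$ and $\nabla s_a=\varepsilon\omega_as_a$. The Čech cocycle $(f_{ab},\omega_a)$ gives
$$\operatorname{Lie}G^\natural=\mathbb H^1\bigl(\overline U,\ \mathcal I_S\to\Omega^1(\log\Theta)\to\Omega^2(\log\Theta)\to\cdots\bigr)=H^1_{\rm DR}(V,S).$$

*Hodge realization.* Taking horizontal sections on $V^{\rm an}$ defines a homomorphism $\mu:G^\natural(\mathbb C)\to H^1(V,S;\mathbb C^*)$. We claim that
$$\mu(\exp v)=\exp v\qquad\text{for }v\in H^1(V,S;\mathbb C).\tag{3.2.1}$$
If $v=(f_{ab},\omega_a)$, its one-parameter subgroup is $t\mapsto(\exp(tf_{ab}),t\omega_a)$. Locally on $V^{\rm an}$ write $\omega_a=dh_a$, with $h_a$ vanishing on $S$. Then $v$ is represented by the locally constant cocycle $c_{ab}=f_{ab}-h_b+h_a$. At $t=1$, the horizontal bases $\exp(-h_a)s_a$ have transition functions $\exp(c_{ab})$. This proves the claim.

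A triple lies in $\operatorname{Ker}\mu$ exactly when $\sigma$ extends to a horizontal basis on $V^{\rm an}$. Such a basis is meromorphic along $\Theta$, because the poles are logarithmic. If $\Delta$ is its divisor, the triple is $u^\natural(\Delta)$. So $\operatorname{Ker}\mu=\operatorname{Im}u^\natural$, and (3.2.1) and (1.1.1) give
$$H^1(V,S;2\pi i\mathbb Z)=\{v\in\operatorname{Lie}G^\natural:\ \exp v\in\operatorname{Im}u^\natural\}=r_{\mathcal H}(P).$$

On both sides the Hodge filtration is given by $H^0(\Omega^1(\log\Theta))$. Up to sign, the derivative of $t\mapsto(\mathcal O,t,d)$ is the boundary map from $H^0(S)$. Likewise $v\mapsto\Delta=-\operatorname{Res}v$ is, up to sign, the boundary map to $H^2(\overline U,V)$. The image of the first map is $W_0$ and the kernel of the second is $W_1$, so the weight filtrations agree. The differentials agree as well, once the signs are absorbed in the outer terms.

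*De Rham realization.* The universal vector extension of $P$ maps to $[\mathrm{Div}^0_\Theta\to G^\natural]$. This defines $r_{\rm DR}(P)\to H^1_{\rm DR}(V,S)$. By (1.1.1), over $\mathbb C$ it is the complexification of the Hodge isomorphism.

*$l$-adic realization.* Suppose $g=(L,\sigma)$ and $ng=u(\Delta)$. There is a unique isomorphism $L^n\cong\mathcal O(\Delta)$ taking $\sigma^n$ to $1$. The $n$-th roots of the section $1$ form a $\mu_n$-torsor on $V$, trivialized on $S$. This defines $\tilde r(P)/n\to H^1(V,S;\mu_n)$.

If $(g,\Delta)$ comes from $v\in r_{\mathcal H}(P)$, then $g$ underlies the triple $\exp(v/n)$, whose $n$-th power is $u^\natural(\Delta)$. The roots are therefore horizontal. By (3.2.1), the torsor has class $\exp(v/n)$ in $H^1(V,S;\mu_n)\subset H^1(V,S;\mathbb C^*)$. So our map is the Hodge isomorphism reduced modulo $n$.

All these constructions commute with pull-back. ∎

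**3.3. The edge map.** For a frame, the mapping telescope $C=[S\sqcup V\to S\sqcup V\sqcup U]$ of $S\to V\to U$ maps naturally to $U$ by a homotopy equivalence. It has subcomplexes $C^{(0)}\subset C^{(1)}\subset C^{(2)}=C$, with successive quotients $S$, $[S\to V]$ and $[V\to U]$.

For a complex of frames $K$, filter the total complex of the $C(K_p)$ by the subcomplexes $\bigoplus_pC^{(n-p)}(K_p)$. The differential of $K$ lowers $n$, so it vanishes on the graded pieces. In each theory we get a spectral sequence
$$E_1^{n,q}=H^q(S_n)\oplus H^{q+1}(V_{n-1},S_{n-1})\oplus H^{q+2}(X_{n-2},V_{n-2})\ \Longrightarrow\ H^{n+q}(X_\bullet).$$
Here $d_1$ is the total differential formed from $d^*$ and the boundary maps.

We have $H^0(V,S)=0$, since $S$ meets every component. We also have $H^i(U,V)=0$ for $i<2$, since $U$ is smooth and $U\setminus V$ is a divisor. Thus $E_1^{n,q}=0$ for $q<0$. By (3.2), the bottom row is $rA(K)$. So there is an edge map
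$$e:H^j(rA(K))\to H^j(X_\bullet).$$
It is natural in $K$, commutes with shifts up to sign, and is compatible with the comparison isomorphisms. Over $\mathbb C$ it is a morphism of mixed Hodge structures, because the spectral sequence comes from a filtered complex of varieties.

**3.4. The motive $N_j$.** Let $K$ be a framed resolution, and write $A^n(K)=[u:\Gamma^n\to G^n]$. Let $G_Z$ be the identity component of $\operatorname{Ker}(G^j\to G^{j+1})$, and put
$$\Gamma_Z=\{\gamma\in\Gamma^j:\ d\gamma=0,\ u(\gamma)\in G_Z\}.$$
Then $Z=[\Gamma_Z\to G_Z]$ contains $B=[d\Gamma^{j-1}\to dG^{j-1}]$. We define $N_j=[\Gamma'\to G]$ to be the termwise quotient $Z/B$.

*Remark.* This is the motive of [3, 3.1], although the proofs below do not use that fact. The semiabelian part there is $\mathcal P^0/\mathrm{Pic}^0(\overline X_{j-2})$, where $\mathcal P$ classifies bundles $L$ on $\overline X_{j-1}$ with a trivialization $\tau$ of $d^*L$ satisfying $d^*\tau=1$. A cocycle in $G^j$ is such a pair with $L\in\mathrm{Pic}^0$, together with a trivialization of $L$ on $S_{j-1}$. Dividing by $\mathbb G_m^{S_{j-1}}$ forgets the latter.

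The discrete part there is formed from the complexes $[\mathrm{Div}_D(\overline U)\to\mathrm{NS}(\overline U)]$, and ours from $[\mathrm{Div}^0_\Theta(\overline U)\to\mathrm{Div}_\Theta(U)]$. Both are quasi-isomorphic quotients of $[\mathrm{Div}_D(\overline U)\oplus\mathrm{Div}^0_\Theta(\overline U)\to\mathrm{Div}_\Theta(\overline U)]$. Up to sign, both constructions send a cocycle with component $\Delta\in\mathrm{Div}^0_\Theta(\overline X_{j-1})$ to $(\mathcal O(\Delta),1)\in\mathcal P$. Both retain the classes that land in $\mathcal P^0$.

## 4. Comparison

We compute the edge map and deduce the theorems. In (4.1) and (4.2) we take $k=\mathbb C$ and use integral Betti cohomology.

**4.1. Proposition.** *For a complex of frames $K$, the map $e:H^j(rA(K))\to H^j(X_\bullet)_{(1)}$ has the following properties.*

(a) *It has finite kernel and cokernel.*

(b) *It is bijective if $K$ lies in degrees $\ge m$ and $j\le m+2$.*

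(c) *It is bijective if $K$ lies in degrees $\ge0$, $j=3$, $H^2(X_0)$ is of type $(1,1)$ and $H^3(X_0)$ is torsion-free.*

*Proof.* First take a single frame. The exact sequences of $(V,S)$ and $(U,V)$ show that $e$ identifies the cohomology groups of $rA$ with
$$H^0(U),\qquad H^1(U),\qquad\operatorname{Ker}\bigl(H^2(U)\to H^2(V)\bigr).$$
The last group is the image of $\mathrm{NS}(\overline U)$, by the choice of $\Theta$.

Rationally, $H^i(U)$ has weights $\ge i$, and its part of weight $i$ is the image of $H^i(\overline U)$ [6, 3.2.15 and 3.2.17]. So $H^i(U)_{(1)}$ is finite for $i>2$. By semisimplicity and the Lefschetz $(1,1)$ theorem, the image of $\mathrm{NS}(\overline U)$ has finite index in $H^2(U)_{(1)}$. This index is $1$, because $H^2(V)$ is torsion-free. Indeed, by Kummer theory a torsion class on $V$ is the class of a line bundle, and $\mathrm{NS}(\overline U)$ restricts to zero on $V$. This proves (a) and (b) for a single frame.

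Now let $K$ lie in degrees $\ge m$, and let $X'$ be the quotient of $X_\bullet$ formed by the terms of degree $>m$. We argue by descending induction on $m$, using the exact sequence
$$H^{j-m-1}(X_m)\to H^j(X')\to H^j(X_\bullet)\to H^{j-m}(X_m)\to H^{j+1}(X').\tag{4.1.1}$$
Its connecting maps are induced by $d:K_{m+1}\to K_m$. Hence $e$ maps the corresponding sequence for $rA$ to (4.1.1), up to signs.

For the mixed Hodge structures in (2.1), $H_{(1)}\otimes\mathbb Q$ is the inverse image in $W_2$ of the rational $(1,1)$ classes of $\mathrm{Gr}^W_2$. By strictness and semisimplicity this is an exact functor of $H$. So (a) follows from the five lemma.

If $j\le m+2$, the first two terms of (4.1.1) are built from $H^0$ and $H^1$ of smooth varieties, so they equal their $(1)$-parts. Consequently
$$H^j(X_\bullet)_{(1)}\text{ is the inverse image of }H^{j-m}(X_m)_{(1)},\tag{4.1.2}$$
and (4.1.1) stays exact on integral $(1)$-parts. The five lemma gives (b).

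In case (c), the hypotheses give $H^2(X_0)_{(1)}=H^2(X_0)$ and $H^3(X_0)_{(1)}=0$. So $H^3(X_\bullet)_{(1)}$ is the cokernel of $H^2(X_0)\to H^3(X')_{(1)}$. By (b), this cokernel is also $H^3(rA(K))$. ∎

**4.2. Lemma.** *In (3.4), $rZ$ is the group of $j$-cocycles of $rA(K)$. Moreover $e(rZ)=H_{\rm alg}$ and $e(rG_Z)=W_1H$.*

*Proof.* If $(v,\gamma)$ is a cocycle, then $v\in\operatorname{Lie}G_Z$, so $u(\gamma)=\exp v\in G_Z$. This proves the first assertion. The same $S_p$ and $V_p$ make $X^{[m]}$ into a complex of frames $K^{[m]}$, with a morphism $K\to K^{[m]}$.

The map $rA(K^{[j-2]})\to rA(K)$ is surjective in degree $j$ and bijective in degree $j+1$. Hence it is surjective on $j$-cocycles. By (4.1)(b), $e(rZ)$ is therefore the image of $H^j(X^{[j-2]})_{(1)}$. This image is $H_{\rm alg}$, by (4.1.2) and the equality $H^2(\overline X_{j-2})_{(1)}=\mathrm{NS}(\overline X_{j-2})$.

The semiabelian part of $A^j(K^{[j-1]})$ is $G^j$. Its discrete part is $\mathrm{Div}^0_\Theta(\overline X_{j-1})$, which the differential embeds in $\mathrm{Div}_\Theta(\overline X_{j-1})$. So the $j$-cocycles of $rA(K^{[j-1]})$ are exactly $rG_Z$. By (4.1)(b) they map onto $H^j(X^{[j-1]})_{(1)}=H^j(X^{[j-1]})$. We conclude by (2.2.1). ∎

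**4.3. Proof of (0.2).** We have $rB=d(rA^{j-1})+r(dG^{j-1})$. The second summand lies in $rG_Z$ and contains $d(rG^{j-1})$ with finite index. So $r(N_j)$ is the quotient of $H^j(rA(K))$ by a finite subgroup, which $e$ maps into $(W_1H)_{\rm tor}$.

Thus $e$ induces $\psi$. By (4.2) and (4.1)(a), $\psi$ is surjective with finite kernel, and $H_{\rm alg}$ has finite index in $H_{(1)}$. Since $r(G)$ is torsion-free, $\psi$ maps it isomorphically onto $(W_1H)_{\rm fr}$. In the other two theories the map $e:rZ\to H$ is defined algebraically, and these assertions follow by comparison.

In the two special cases, $e$ is bijective by (4.1)(b) and (c), so $H_{\rm alg}=H_{(1)}$. A cocycle with image in $W_1H=e(rG_Z)$ then differs from an element of $rG_Z$ by a coboundary. Hence $\operatorname{Ker}\psi\subset r(G)$, and $\psi$ is bijective. The construction that follows then gives $M_j=N_j$. ∎

**4.4. Proof of (0.1).** Put $\widehat H=\prod_lH^j(X,Y;\mathbb Z_l)$ and $\widehat J=W_2\widehat H/(W_1\widehat H)_{\rm tor}$. The $l$-adic maps $\psi$ give a homomorphism $\tilde r(N_j)\to\widehat J$. Let $Q$ be the saturation of its image. We check that $\tilde r(N_j)\to Q$ has finite kernel and cokernel, and for this we may take $k=\mathbb C$.

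For a finitely generated abelian group $R$, the quotient $(R\otimes\widehat{\mathbb Z})/R$ is torsion-free. Hence
$$\text{a subgroup of }R\text{ has the same saturation in }R\text{ and in }R\otimes\widehat{\mathbb Z}.\tag{4.4.1}$$
By (4.3), $\psi$ identifies $\widehat TG$ with $(W_1\widehat H)_{\rm fr}$. It also induces a map $\Gamma'\to\mathrm{Gr}^W_2H$ with finite kernel and image $H_{\rm alg}/W_1H$. So $Q/\psi(\widehat TG)$ is the saturation of this image, which is $\mathrm{Gr}^W_2H_{(1)}$ by (4.4.1) and (4.3). The required finiteness follows.

We define $M_j=[\Gamma\to G]$ by applying (1.2) to $\tilde r(N_j)\to Q$. This definition is algebraic, and $\Gamma=\mathrm{Gr}^W_2H_{(1)}$.

The image of $r_{\mathcal H}(N_j)$ has finite index in $r_{\mathcal H}(M_j)$. By (4.4.1), the inclusion $\tilde r(M_j)=Q\subset\widehat J$ therefore restricts to a map
$$\phi:r_{\mathcal H}(M_j)\to W_2H_{(1)}/(W_1H)_{\rm tor}.$$
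It induces isomorphisms $r(G)\to(W_1H)_{\rm fr}$ and $\Gamma\to\mathrm{Gr}^W_2H_{(1)}$, so it is bijective. Rationally it equals $e$, so it is an isomorphism of mixed Hodge structures. In particular the lattice of the torus part spans $W_0H_{\mathbb Q}$. This lattice is saturated in $r(G)$, so it is the saturation of $(W_0H)_{\rm fr}$.

The $l$-adic maps $\phi$ are obtained by completing $\tilde r(M_j)\to\widehat J$. The de Rham map is $\psi$, since $r_{\rm DR}(N_j)=r_{\rm DR}(M_j)$. These maps are algebraic, and over $\mathbb C$ they are the scalar extensions of $\phi$. They thus have all the stated properties, including compatibility with the filtrations. ∎

*Remark.* With $\widehat H$ in place of $W_2\widehat H$, the same proof realizes $H_{(1)}/(W_1H)_{\rm tor}$. This gives Deligne's conjecture for $H_{(1)}$ without isogeny, as in [11].

**4.5. Independence of the choices.** A morphism of framed resolutions induces a morphism of the motives $N_j$. By (1.2) it also induces one of the $M_j$, compatible with $\phi$. If it is a filtered isomorphism on $H$, then it is bijective on $\Gamma$ and on $\widehat TG$, so it is an isomorphism on $M_j$.

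Given two framings $(S,V)$ and $(S',V')$ of a resolution, choose a third, $(S'',V'')$, with $S''\supset S\cup S'$. There are morphisms
$$(S,V)\leftarrow(S,V\cap V'')\to(S'',V''),$$
and likewise for $(S',V')$. Morphisms of effective 1-motives are determined by their $l$-adic realizations. So $(M_j,\phi)$ is independent of the framing, up to unique isomorphism.

A morphism of resolutions can be framed by applying the proof of (2.4) to its cone. In a directed class of resolutions, the subgroups $W_iH$ increase under refinement and hence stabilize. This is how the canonical filtration is defined in [3]. By the above, $(M_j,\phi)$ stabilizes with it.

**4.6. Proof of (0.3).** Let $\Sigma$ be a projective K3 surface. Its Brauer group is $(\mathbb Q/\mathbb Z)^{22-\rho}\neq0$, so there is a Severi–Brauer scheme $\Sigma'\to\Sigma$ whose class has order $2$ (see [8]). Since $H^3(\Sigma)=0$, the degree on a fibre gives $H^2(\Sigma')/H^2(\Sigma)=\mathbb Z$. In the exact sequence $\mathrm{Pic}(\Sigma')\to\mathbb Z\to\mathrm{Br}(\Sigma)$, the element $1$ maps to the class of $\Sigma'$. So the fibre degrees of divisors form $2\mathbb Z$.

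Embed $Y=\Sigma'\times\Sigma'$ in $X=\Sigma\times\Sigma\times\mathbb P^n$ by the projection and a projective embedding. Use the resolution $[Y\to X]$. The hyperplane class has fibre degrees $h=(2a,2b)$ with $a,b>0$. As $H^3(X)=0$, we get
$$H=H^3(X,Y)=H^2(Y)/H^2(X)=\mathbb Z^2/\mathbb Zh.$$
This group is of type $(1,1)$, with $W_2H=H$ and $W_1H=0$. On the other hand $N_3=[\Gamma'\to0]$, where
$$\Gamma'=\mathrm{NS}(Y)/\mathrm{NS}(X)=(2\mathbb Z)^2/\mathbb Zh.$$
The image of $\Gamma'$ in $H_{\rm fr}\cong\mathbb Z$ has index $2$. With $c=\gcd(a,b)$, we have $\Gamma'\cong\mathbb Z\oplus\mathbb Z/c$ and $H\cong\mathbb Z\oplus\mathbb Z/2c$. So $H$ is not a quotient of $\Gamma'$. ∎

*Remark.* The saturation in (0.1) cannot be dropped, whatever 1-motive is used. Let $E'\to E$ be an isogeny of elliptic curves of degree $2$. Form $Y$ by identifying the two points of its kernel, and embed $Y$ over $E$ in $X=E\times\mathbb P^n$. Take $j=2$ and the resolution $[\mathrm{pt}\to E'\to X]$.

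The map $H_1(Y)\to H_1(E)$ is surjective, so $W_1H=H^1(Y)/H^1(E)\cong\mathbb Z$. But $W_1H/W_0H=H^1(E')/H^1(E)\cong\mathbb Z/2$, whereas the lattice of a torus part is always saturated in that of the semiabelian part.

## References

[1] J. Ayoub and L. Barbieri-Viale, Nori 1-motives, *Math. Ann.* **361** (2015), 367–402.

[2] L. Barbieri-Viale and B. Kahn, *On the derived category of 1-motives*, Astérisque **381** (2016).

[3] L. Barbieri-Viale, A. Rosenschon and M. Saito, Deligne's conjecture on 1-motives, *Ann. of Math.* **158** (2003), 593–633.

[4] L. Barbieri-Viale and V. Srinivas, *Albanese and Picard 1-motives*, Mém. Soc. Math. France **87** (2001).

[5] J. Carlson, The one-motif of an algebraic surface, *Compositio Math.* **56** (1985), 271–314.

[6] P. Deligne, Théorie de Hodge II, *Publ. Math. IHÉS* **40** (1971), 5–57; III, ibid. **44** (1974), 5–77.

[7] H. Gillet and C. Soulé, Descent, motives and $K$-theory, *J. Reine Angew. Math.* **478** (1996), 127–176.

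[8] A. Grothendieck, Le groupe de Brauer I–III, in *Dix exposés sur la cohomologie des schémas*, North-Holland, 1968.

[9] A. Huber and S. Müller-Stach, *Periods and Nori Motives*, Springer, 2017.

[10] B. Mazur and W. Messing, *Universal Extensions and One Dimensional Crystalline Cohomology*, Lecture Notes in Math. **370**, Springer, 1974.

[11] N. Ramachandran, One-motives and a conjecture of Deligne, *J. Algebraic Geom.* **13** (2004), 29–80.

[12] V. Vologodsky, Hodge realizations of 1-motives and the derived Albanese, arXiv:0809.2830.

[13] V. Vologodsky, Some applications of weight structures of Bondarko, arXiv:1102.0579.
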